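\documentclass[a4paper,12pt]{article}
\usepackage{mathptmx}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\title{A Short Solution of Recursive Inspection Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Von Stengel (2016) solved a zero-sum inspection game with $n$ time
periods, $m$ inspections, and $k$ intended violations that carry
arbitrary nonnegative rewards. We give a short, self-contained proof of
his theorem, covering the value, both equilibrium strategies, and their
uniqueness.

The difficult step is to show that an inspector who faces legal action
strictly prefers to save his inspection. The original proof does this by
estimating quotients of sums of binomial coefficients. We observe that the
two payoffs in question are separated by the value of a third game, so
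that the inequality follows at once by induction.

The same idea shortens the proof of a theorem on inspector leadership.
For nonnegative penalties, we also explain by counting why the inspector
can ignore the number of intended violations.

\vskip2ex
\noindent
\textit{MSC subject classification:} 91A05, 91A20
\end{abstract}

\section{Introduction}
\label{s-intro}

In an inspection game, an \emph{inspectee} can profit from breaking a rule,
and an \emph{inspector} tries to catch him but cannot afford to watch all
the time. The theory and its applications, notably to arms control, are
described by Avenhaus, von Stengel, and Zamir \cite{AvSZ} and by Avenhaus
and Krieger \cite{AK}.

This paper gives a simpler proof of the main theorem of von Stengel
\cite[Theorem~1]{vS}. That theorem solves a sequential inspection game
in which each stage is a $2\times2$ game whose entries involve the values of
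shorter games. Two things have to be shown. The first is that the proposed
inspection probability makes the inspectee indifferent. This is a brief
calculation, which we carry out as in~\cite{vS}. The second is that the
inspector can be made indifferent as well. This requires a strict
inequality between the values of two games that differ by one inspection,
and that inequality takes up much of the original proof.

Our point is that the first fact yields the second. By the inspectee's
indifference, the value of each stage is a weighted average of the two
values that follow legal action. The two games to be compared have a
common successor, reached from one by inspecting and from the other by not
inspecting. By induction, the value of this successor lies between
theirs. No binomial sums have to be estimated.

The game goes back to Dresher \cite{Dr}. The case of any number of
violations with equal rewards is due to von Stengel \cite{vS91}. For general
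rewards we know of no proof other than that in~\cite{vS}. Ferguson and
Melolidakis \cite{FM} treat related games that go on after a detection.
The principle behind our induction is classical, and only its use for this
theorem is our contribution: if the quotient of two positive sequences is
monotone, then it stays monotone when adjacent terms are added in both.
This is an elementary instance of total positivity; see Karlin \cite{Ka}.

In \S\ref{s-game}, we state the theorem and prove it in full. The next two
sections are supplements on which the proof does not depend.
Section~\ref{s-count} interprets the solution by counting inspection
schedules. In \S\ref{s-lead}, we apply our induction to inspector
leadership. We conclude in \S\ref{s-end}.

\section{The zero-sum game and its solution}
\label{s-game}

The game $\Gamma(n,m,k)$ has $n$ time periods, $m$ available inspections,
and $k$ intended violations. In each period the players decide
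simultaneously whether to inspect and whether to violate, and then learn
each other's choice. With $k$ violations still intended, an uninspected
violation earns the inspectee the reward $r_k$, and an inspected violation
costs him $b\,r_k$ and ends the game.

The game is zero-sum, and $v(n,m,k)$ denotes its value for the inspector.
The base cases are
\begin{equation}
\label{zero}
v(n,m,k)=0\qquad\text{if $m\ge n$ or $k=0$,}
\end{equation}
and
\begin{equation}
\label{free}
v(n,0,k)=-\sum_{i=1}^{\min\{k,n\}}r_{k+1-i}\,.
\end{equation}
For $n>m>0$ and $k>0$, the number $v(n,m,k)$ is the value of the following
matrix game, in which the inspector chooses a row and maximizes:
\begin{equation}
\label{rec}
\renewcommand\arraystretch{1.5}
\begin{array}{r|l|l|}
\multicolumn{1}{c}{}&\multicolumn{1}{c}{\text{legal action}}
&\multicolumn{1}{c}{\text{violation}}\\
\cline{2-3}
\text{inspection}& A=v(n-1,m-1,k) & B=b\,r_k\\
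\cline{2-3}
\text{no inspection}& C=v(n-1,m,k) & D=v(n-1,m,k-1)-r_k\\
\cline{2-3}
\end{array}
\end{equation}

As in \cite{vS}, we take $\binom jm=0$ whenever $j<m$, even if $j$ is
negative. In the trivial case $m>n$, the quotient (\ref{v}) below has
numerator zero, and is read as zero even if its denominator vanishes.

\begin{theorem}[von Stengel \cite{vS}]
\label{t-main}
For integers $n,m,k\ge0$, a penalty factor $b>-1$, and rewards
$r_1,\ldots,r_k\ge0$, put
\[
s(n,m)=\sum_{i=0}^m\binom ni b^{m-i},\qquad
t(n,m,k)=\sum_{i=1}^k r_{k+1-i}\binom{n-i}m .
\]
Then
\begin{equation}
\label{v}
v(n,m,k)=-\frac{t(n,m,k)}{s(n,m)}\,.
\end{equation}
Suppose that $n>m>0$ and $k>0$. If $t(n,m,k)=0$, that is, if
$r_{k+1-i}=0$ for $1\le i\le\min\{k,n-m\}$, then $A=B=C=D=0$ and every
pair of strategies is an equilibrium of $(\ref{rec})$. Otherwise
$(\ref{rec})$ has exactly one equilibrium. It is completely mixed, and its
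probabilities $p$ of inspection and $q$ of violation are given by
\begin{equation}
\label{pq}
p=\frac{s(n-1,m-1)}{s(n,m)}\,,\qquad
1-p=\frac{s(n-1,m)}{s(n,m)}\,,\qquad
q=\frac{C-A}{C-A+B-D}\,.
\end{equation}
\end{theorem}

\begin{proof}
For $n>m>0$ and $k>0$, Pascal's rule applied to each summand gives
\begin{equation}
\label{pascal}
\begin{aligned}
s(n,m)&=s(n-1,m-1)+s(n-1,m),\\
t(n,m,k)&=t(n-1,m-1,k)+t(n-1,m,k),
\end{aligned}
\end{equation}
and splitting off one summand gives
\begin{equation}
\label{split}
\begin{aligned}
s(n-1,m)&=\tbinom{n-1}m+b\,s(n-1,m-1),\\
t(n,m,k)&=\tbinom{n-1}m\,r_k+t(n-1,m,k-1).
\end{aligned}
\end{equation}
Since $s(n,0)=1$ and $s(n,n)=(1+b)^n>0$, it follows from (\ref{pascal})
that $s(n,m)>0$ for $0\le m\le n$. Hence the two expressions for $p$ and
$1-p$ in (\ref{pq}) are positive and sum to one.

We prove the theorem by induction on $n$, together with the following
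property of the left column of every game (\ref{rec}):
\begin{equation}
\label{between}
A<v(n,m,k)<C\qquad\text{or}\qquad A=v(n,m,k)=C=0.
\end{equation}
Formula (\ref{v}) agrees with the base cases (\ref{zero}) and
(\ref{free}), which include all games with $n\le1$. So let $n>m>0$ and
$k>0$, and write $V=-t(n,m,k)/s(n,m)\le0$. By induction, the three values that
occur in (\ref{rec}) are given by~(\ref{v}).

If $V=0$, then the nonnegative terms that add up to $t(n,m,k)$ in
(\ref{pascal}) and (\ref{split}) all vanish. Thus $A=B=C=D=0$, and all
claims hold. Assume from now on that $V<0$.

\medskip\noindent
\emph{The inspectee is indifferent.} By the definition of $p$,
\begin{align*}
s(n,m)\bigl(pA+(1-p)C\bigr)&=-t(n-1,m-1,k)-t(n-1,m,k),\\
s(n,m)\bigl(pB+(1-p)D\bigr)&=-\bigl(s(n-1,m)-b\,s(n-1,m-1)\bigr)\,r_k\\
&\qquad-t(n-1,m,k-1).
\end{align*}
By (\ref{pascal}) and (\ref{split}), both right-hand sides equal
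$-t(n,m,k)$, so
\begin{equation}
\label{avg}
pA+(1-p)C~=~V~=~pB+(1-p)D.
\end{equation}

\medskip\noindent
\emph{Neither row dominates the other.} Since $t(n,m,k)>0$, at least one
of $r_k$ and $t(n-1,m,k-1)$ is positive by (\ref{split}). Hence
\[
B-D=(1+b)\,r_k+\frac{t(n-1,m,k-1)}{s(n-1,m)}>0.
\]
Next we show $A<C$. If $C=0$, this follows from (\ref{avg}) and $V<0$.
If $C\ne0$, then $n-1>m$ by (\ref{zero}), and
\begin{equation}
\label{key}
A~\le~v(n-2,m-1,k)~<~C.
\end{equation}
Indeed, the middle term is the top-left entry of $\Gamma(n-1,m,k)$, whose
value is $C\ne0$. For $m>1$ it is also the bottom-left entry of
$\Gamma(n-1,m-1,k)$, whose value is $A$. So both inequalities are instances
of the inductive hypothesis (\ref{between}), except that for $m=1$ the
first one holds by (\ref{free}), because the rewards are nonnegative.

\medskip\noindent
\emph{The equilibrium.} We now have $\Delta=(C-A)+(B-D)>0$ and $0<q<1$.
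By (\ref{avg}), the expected payoff for inspection probability $x$ and
violation probability $y$ is
\begin{equation}
\label{saddle}
V+(x-p)\bigl((1-y)(A-C)+y(B-D)\bigr)~=~V+\Delta\,(x-p)(y-q).
\end{equation}
Thus $x=p$ and $y=q$ each guarantee the payoff $V$, which proves (\ref{v}).
No other strategy is optimal: because $p$ and $q$ lie strictly between $0$
and~$1$, a player who deviates lets his opponent choose the sign of
$(x-p)(y-q)$. Finally, $A<C$ and (\ref{avg}) give $A<V<C$, which
is~(\ref{between}).
\end{proof}

The identities (\ref{pascal}), (\ref{split}), and (\ref{avg}) are those of
\cite{vS}. The saving comes from (\ref{key}). In \cite{vS}, the inequality
$A<C$ is obtained from three auxiliary results: a second expansion of
$s(n,m)$ in powers of $1+b$; a bound for quotients of weighted sums, with its
own induction on $k$, which reduces the problem to a single reward; and a
termwise comparison of two binomial sums. None of these is needed here.
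Nor do we need the inequalities $A<B$ and $D<C$ shown there, although they
can be read off from $A<V<C$ and $D<V<B$.

\section{Interpretation of the inspector's strategy}
\label{s-count}

The probability $p$ in (\ref{pq}) involves neither $k$ nor the rewards.
Von Stengel \cite[\S3]{vS} asks for an intuitive reason. For $b=0$, he notes
that all sets of $m$ periods are equally likely to be inspected, and for unit
rewards he interprets (\ref{v}) by counting such sets. We extend this to all
$b\ge0$ and all rewards.

Let $n>m$ and $b\ge0$. Call a set $S\subseteq\{1,\ldots,n\}$ with
$|S|\le m$ a \emph{schedule}, and give it the weight $b^{m-|S|}$, where
$0^0=1$. The total weight is $s(n,m)$. Let the inspector secretly draw a
schedule with probability proportional to its weight, and inspect in its
periods. For $b>0$, this means inspecting each period independently with
probability $1/(1+b)$, which would make every violation a fair bet, and
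conditioning on at most $m$ inspections.

With $n'$ periods and $m'$ inspections left, where $n'>m'>0$, the schedules
that agree with the past have total weight $s(n',m')$. Those among them that
contain the next period have total weight $s(n'-1,m'-1)$. So this lottery is
the strategy of Theorem~\ref{t-main}. It protects the inspector against each
violation separately, whatever the rewards are.

\begin{proposition}
\label{p-count}
Let $n>m$, $b\ge0$, and $1\le i\le k$. Against this lottery, the inspectee's
expected reward minus penalty from his $i$th violation is at most
$r_{k+1-i}\binom{n-i}m/s(n,m)$, for any strategy he uses.
\end{proposition}

\begin{proof}
It suffices to consider a pure strategy. Call a schedule \emph{good} if the
$i$th violation takes place and succeeds, and \emph{bad} if it takes place
and is caught. The decision to violate in period $j$ depends only on earlier
periods. Therefore, removing the period of the $i$th violation from the
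schedule is a bijection from the bad schedules to the good schedules of size
less than~$m$. It multiplies the weight by~$b$. Since the penalty is $b$
times the reward, the contributions of each such pair cancel.

What remains are the good schedules of size $m$, each of weight one. Write
such a schedule as a binary word of length $n$ with $m$ ones, and delete the
zeros at the first $i$ violations. The word can be recovered from left to
right, by inserting a zero whenever the strategy calls for one of these
violations. Hence there are at most $\binom{n-i}m$ such schedules.
\end{proof}

These bounds sum to $t(n,m,k)/s(n,m)$, so each summand of $t(n,m,k)$
accounts for one violation. For $-1<b<0$ some weights are negative and the
lottery is not available; the proof in \S\ref{s-game} has no such
restriction.

\section{An inequality for inspector leadership}
\label{s-lead}

In the non-zero-sum game of \cite[\S4]{vS}, a caught violation costs the
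inspectee $b\,r_k$ and the inspector $a\,r_k$, where $b\ge0$ and $0<a<1$.
The inspector still inspects with probability $p$, but his own payoffs are
those of the zero-sum game with penalty factor $\hat b=-a$. When he can commit
to his strategy, as proposed by Maschler \cite{Ma}, it matters which reply
to $p$ he prefers. Theorem~6 of \cite{vS} states that he prefers legal
action. It is proved there by differentiating a quotient of polynomials and
comparing coefficients. The argument of (\ref{key}) applies here too.

\begin{theorem}[von Stengel \cite{vS}]
\label{t-lead}
Let $-1<\hat b<b$ and $n>m>0$, and mark with a hat the quantities of
\S\ref{s-game} for the penalty factor $\hat b$. Then $p<\hat p$. If
$t(n,m,k)>0$, then
\[
p\hat A+(1-p)\hat C~>~p\hat B+(1-p)\hat D.
\]
\end{theorem}

\begin{proof}
Put $\rho(n,m)=\hat s(n,m)/s(n,m)$. We show by induction on $n$ that
\begin{equation}
\label{rho}
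\rho(n-1,m-1)>\rho(n,m)>\rho(n-1,m)\qquad(n>m>0).
\end{equation}
By (\ref{pascal}), the middle term is the average of the outer terms with
weights $p$ and $1-p$. So it suffices to show
\[
\rho(n-1,m-1)~\ge~\rho(n-2,m-1)~>~\rho(n-1,m).
\]
The first inequality holds by induction if $m>1$, and reads $1\ge1$ if $m=1$.
The second holds by induction if $m<n-1$. It holds for $m=n-1$ because
$\rho(j,j)=\bigl((1+\hat b)/(1+b)\bigr)^j$ strictly decreases with~$j$.

Now (\ref{rho}) gives $\hat p/p=\rho(n-1,m-1)/\rho(n,m)>1$. By
(\ref{saddle}) for the penalty factor $\hat b$, with $x=p$ and $y=0,1$, the
left side of the claimed inequality exceeds the right side by
$\hat\Delta\,(\hat p-p)>0$.
\end{proof}

\section{Conclusions}
\label{s-end}

We have solved the inspection game of \cite{vS} with a single induction
on the number of periods. Binomial coefficients enter only through the
identities (\ref{pascal}) and (\ref{split}) and the base cases. The
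inequality that makes the equilibrium mixed comes from the shape of the
recursion: an inspected and an uninspected period of legal action lead to
the same game in either order. The same observation may be useful for other
recursive inspection games, because the step (\ref{key}) does not require a
formula for the value.

\end{document}
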